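# Many non-ℝ-covered Anosov flows on a hyperbolic 3-manifold: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béguin and Yu proved that a closed hyperbolic 3-manifold can carry arbitrarily many pairwise orbitally inequivalent, transitive, non-ℝ-covered Anosov flows. We give a short proof using one explicit vector field and classical theorems. In our examples the number of flows grows exponentially with the volume.

## 1. Introduction

Two flows are *orbitally equivalent* if a homeomorphism maps the oriented orbits of one onto those of the other. An Anosov flow on a closed 3-manifold is *ℝ-covered* if its weak stable foliation, lifted to the universal cover, has leaf space ℝ.

**Previous results.** Barbot [Ba98] found a 3-manifold with two inequivalent Anosov flows. Béguin, Bonatti and Yu [BBY] found toroidal manifolds with arbitrarily many. Bowden and Mann [BM] found hyperbolic manifolds with arbitrarily many ℝ-covered Anosov flows. Béguin and Yu then proved the following.

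**Theorem 1** ([BY, Theorem 1.1]). *For every $n$ there is a closed hyperbolic 3-manifold carrying at least $n$ pairwise orbitally inequivalent, transitive, non-ℝ-covered Anosov flows.*

Such flows are quasigeodesic [Fe22]. According to recent preprints of Bowden–Colin [BC] and Gabai–Li [GL], a fixed closed hyperbolic 3-manifold carries only finitely many Anosov flows up to orbital equivalence.

The proof in [BY] is the only proof of Theorem 1 that I know. It builds hyperbolic plugs from pseudo-Anosov maps with prescribed singularities and glues them by the main theorem of [BBY]. It then matches framed links by a seven-step isotopy, proves a hyperbolicity criterion for their complements, and distinguishes the resulting flows by analysing clusters of lozenges in their orbit spaces.

**What is new.** We give a proof that needs none of these steps and uses no result of [BY], [BBY] or [BM]. It also gives a stronger statement, which I have not seen elsewhere.

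**Theorem 2.** *There is a constant $C$ with the following property. For every odd $m\ge1$, there is a closed orientable hyperbolic 3-manifold of volume at most $Cm$ that carries at least $2^m/(Cm)$ pairwise orbitally inequivalent, smooth, transitive, non-ℝ-covered Anosov flows.*

Theorem 1 follows by taking $m$ large.

**Outline.** We glue $m$ copies of one block in a cycle. The block contains closed orbits with negative multipliers, and the flow can run along them in either direction. This gives $2^m$ flows. One Dehn surgery, the same for all of them, produces a manifold whose orientation cover is hyperbolic. A separation argument shows that the directions cannot be changed by an orbital equivalence homotopic to the identity. Finally, the cover has only $O(m)$ homotopy classes of homeomorphisms.

**Credit for ideas.** The intermediate flows of Lemma 5 are of the kind constructed by Bonatti–Langevin [BL] and Barbot–Fenley [BF]; we verify their properties directly. Reversing such a flow in one Seifert piece appears in [BFM]. Surgery on orbits common to several flows is the strategy of [BM] and [BY], and half-twists of a framing also cancel in pairs in [BY]. The use of non-orientability to exclude ℝ-covered flows is due to Fenley [Fe98]. Lemma 3 is a form of Thurston's description of the Borromean rings by a cube [Th].

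## 2. Classical results used

The *multipliers* of a closed orbit are the eigenvalues of its linearized return map.

**(A) Anosov criterion** (Churchill–Franke–Selgrade [CFS]). *Let $X$ be a smooth nowhere vanishing vector field on a closed manifold $V$ that preserves a smooth positive density. Suppose that the linearized flow on $TV/\mathbb RX$ has no nonzero orbit that is bounded for all $t\in\mathbb R$. Then $X$ is Anosov.*

The theorem in [CFS] assumes only chain recurrence, which here follows from Poincaré recurrence.

**(B) Goodman surgery** [Go]. *Let $\gamma$ be a closed orbit with positive multipliers of a smooth Anosov flow on a closed 3-manifold. Let $U$ be a tubular neighbourhood of $\gamma$, with meridian $\mu$ and with the longitude $\lambda$ given by the unstable direction. For every integer $k$, the manifold obtained by replacing $U$ with a solid torus of meridian $\mu+k\lambda$ carries a smooth Anosov vector field equal to the original one outside $U$.*

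This construction is local, and the manifold need not be orientable; compare [Fe98, §8].

**(C) Hyperbolic Dehn filling** (Thurston [Th]; see [BP, Chapter E]). *Let $N$ be an orientable cusped hyperbolic 3-manifold of finite volume. After finitely many slopes are excluded on each cusp, every closed Dehn filling of $N$ is hyperbolic, of volume less than $\operatorname{vol}N$.*

**(D) Symmetries.** *Every self-homeomorphism of a closed hyperbolic 3-manifold $M$ is homotopic to an isometry, and $|\operatorname{Isom}M|\le \operatorname{vol}(M)/v_0$ for a universal constant $v_0>0$.*

The first part is Mostow rigidity [BP, Chapter C]. The second is the Kazhdan–Margulis lower bound [KM] on the volume of a hyperbolic 3-orbifold, applied to $M/\operatorname{Isom}M$.

**(E) Basic facts on Anosov flows on closed 3-manifolds.**

1. The weak stable leaf of a closed orbit is an annulus or a Möbius band with that orbit as core, and it contains no other closed orbit. In the universal cover, each weak stable leaf is a plane whose complement has two components. See [Fe98, §2].
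2. An ℝ-covered Anosov flow on a non-orientable manifold is orbitally equivalent to the suspension of a torus automorphism. Indeed, an ℝ-covered flow is either a suspension or skewed, and skewed flows exist only on orientable manifolds [Ba95, Fe94]; see also [Fe98, §8].
3. Every Anosov flow on a closed orientable hyperbolic 3-manifold is transitive [Br].

## 3. The manifold

Fix an odd integer $m\ge1$. We will choose a large odd integer $k$ in this section, and then a large real number $K$ in the next.

### A hyperbolic link

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $E=\mathbb T^2\times\mathbb R$, with coordinates $(x,y,z)$. Define
$$\tau(x,y,z)=(y+\pi,\ x,\ z+1).$$
The map $\tau$ reverses orientation, and $\tau^2$ is the translation by $(\pi,\pi,2)$. It preserves the set
$$R=\{\sin x=0,\ z\in2\mathbb Z\}\ \cup\ \{\sin y=0,\ z\in2\mathbb Z+1\}\ \cup\ \{\cos x=\cos y=0\},$$
which is a disjoint union of horizontal circles and four vertical lines. Put
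$$W=E/\langle\tau^m\rangle,\qquad N'=(E\setminus R)/\langle\tau^m\rangle,\qquad N=(E\setminus R)/\langle\tau^{2m}\rangle .$$
Since $m$ is odd, $N'$ is non-orientable and $N$ is its orientation cover.

**Lemma 3.** *The manifold $N$ has a complete hyperbolic metric of volume $32m\,v_1$, where $v_1$ is a universal constant.*

*Proof.* Let $\widetilde R\subset\mathbb R^3$ be the preimage of $R$. Let $\Gamma$ be the group generated by the reflections in the faces of the box $Q=[0,\frac\pi2]^2\times[0,1]$. It preserves $\widetilde R$. We have $N=(\mathbb R^3\setminus\widetilde R)/\Lambda$, where
$$\Lambda=\langle(2\pi,0,0),\ (0,2\pi,0),\ (\pi,\pi,2m)\rangle$$
is a group of translations of index $32m$ in $\Gamma$.

The set $Q\cap\widetilde R$ consists of three disjoint edges, one in each direction. Collapsing each of them to a point turns $Q$ into a triangular bipyramid. So $Q\setminus\widetilde R$ is a triangular bipyramid with its three equatorial vertices removed.

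This polyhedron has a right-angled realization in the upper half-space $\mathbb C\times(0,\infty)$:
$$P=\{(p,h):\ 0\le \operatorname{Re}p,\operatorname{Im}p\le1,\quad |p|^2+h^2\ge1,\quad |p-1-i|^2+h^2\ge1\}.$$
Its ideal vertices are $1,i,\infty$, and its volume $v_1$ is finite. Hence the orbifold $(\mathbb R^3\setminus\widetilde R)/\Gamma$ is the complete hyperbolic reflection orbifold of $P$, and $N$ covers it with degree $32m$. ∎

### Filling the horizontal circles

On the slab $\Sigma=\mathbb T^2\times[-\frac12,\frac12]$ put
$$w=z+i\sin x,\qquad r=|w|.$$
The two horizontal circles of $R$ in $\Sigma$ form the set $\{r=0\}$. The set $\{r<\frac14\}$ consists of two solid tori, on each of which $(w,y)$ are coordinates.

Let $k$ be odd. Consider the open solid torus
$$S=\big(\{\zeta\in\mathbb C:|\zeta|<\tfrac12\}\times\mathbb T\big)\big/\big((\zeta,s)\sim(-\zeta,s+\pi)\big).$$
Because $k$ is odd, the formulas
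$$w=\zeta^2,\qquad y=s-k\arg\zeta \tag{1}$$
define a diffeomorphism from $S$ minus its core onto either component of $\{0<r<\frac14\}$.

Remove the two circles from $\Sigma$ and glue in two copies of $S$ by (1). Call the resulting compact smooth manifold the *block* $B$. This is a Dehn surgery on each circle: the meridian of $S$ winds twice in $\arg w$ and $-k$ times in $y$. Writing $\zeta=u+iv$, we have on $S$
$$z=u^2-v^2,\qquad \sin x=2uv,\qquad r=u^2+v^2. \tag{2}$$
In particular, $x$ extends to a smooth map $B\to\mathbb T$.

The manifold $W$ is the union of the slabs $\tau^j\Sigma$ for $j\in\mathbb Z/m$. Identify each with $\Sigma$ by $\tau^j$ and replace it by a copy of $B$. Call the resulting closed manifold $V$. In these *block coordinates*, the top of each block is glued to the bottom of the next by
$$(x,y,\tfrac12)\longmapsto(y,\ x-\pi,\ -\tfrac12). \tag{3}$$

### Filling the vertical circle

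The map $\tau$ permutes the four vertical lines of $R$ cyclically. So does $\tau^m$, since $m$ is odd. These lines therefore project to a single circle $\gamma\subset V$.

The map $\tau^{4m}$ is the translation by $(0,0,4m)$. So $\gamma$ has a tubular neighbourhood
$$U=D\times(\mathbb R/4m\mathbb Z),$$
where $D\subset\mathbb T^2$ is a small disc centred at $(\frac\pi2,\frac\pi2)$. It is disjoint from all copies of $S$. On $\partial U$ let
$$\mu=\partial D\times\{\mathrm{pt}\},\qquad \lambda=\{\mathrm{pt}\}\times(\mathbb R/4m\mathbb Z).$$

Let $M'$ be obtained from $V$ by replacing $U$ with a solid torus of meridian $\mu+k\lambda$. It is a Dehn filling of $N'$, so it is non-orientable. Let $M$ be its orientation cover.

Each filling solid torus lifts to two copies of itself, so $M$ is a Dehn filling of $N$. On every cusp, different values of $k$ give different slopes. By Lemma 3 and (C), we can fix an odd $k$ such that
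$$M\text{ is hyperbolic and }\operatorname{vol}M<32m\,v_1. \tag{4}$$

## 4. The flows

### Two vector fields on the block

Choose a smooth function $\beta:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and has compact support in $(-\frac12,\frac12)$. Put
$$\rho=\beta(r)\,r+1-\beta(r).$$
For $K>0$, define on $\Sigma\setminus\{r=0\}$
$$X^\pm=\rho\,(\partial_z+f^\pm\partial_y),\qquad
f^\pm(x,z)=\beta(z)\left(\pm K\,\frac{\cos x}{r}+\frac k2\,\frac{\beta(\sin x)\sin x}{r^2}\right).$$

Near the top and bottom of the slab, $\rho=1$ and $X^\pm=\partial_z$. Since $f^\pm$ does not depend on $y$, the fields preserve the density $\rho^{-1}|dx\,dy\,dz|$.

Both fields extend smoothly to $B$ without zeros, because on each copy of $S$ they are given by
$$\dot u=\tfrac12u,\qquad \dot v=-\tfrac12v,\qquad \dot s=\pm K\cos x. \tag{5}$$
To check this, note that (5) and (2) give
$$\dot z=r,\qquad \dot x=0,\qquad \frac d{dt}\arg\zeta=-\frac{\sin x}{2r}.$$
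By (1), $\dot y=\pm K\cos x+k\sin x/(2r)$. This agrees with $X^\pm$, since all the cutoff factors equal $1$ on $S$.

The invariant density also extends smoothly and positively: on $S$ it equals $4|du\,dv\,ds|/|\cos x|$.

The function $x$ is constant on orbits in $B$, and there are three kinds of orbits.

* **The cores of the two copies of $S$.** By (5) and the identification $(\zeta,s)\sim(-\zeta,s+\pi)$, these are closed orbits with the negative multipliers $-e^{\pi/(2K)}$ and $-e^{-\pi/(2K)}$. The fields $X^+$ and $X^-$ run along each core in opposite directions.
* **The other orbits with $\sin x=0$.** Those with $z<0$ enter through the bottom and converge to a core along $\{u=0\}$. Those with $z>0$ converge to a core along $\{v=0\}$ in backward time, and leave through the top.
* **The orbits with $\sin x\ne0$.** These cross from bottom to top, by the map
$$(x,y)\mapsto(x,\ y+g_\pm(x)),\qquad g_\pm(x)=\int_{-1/2}^{1/2}f^\pm(x,z)\,dz .$$

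**Lemma 4.** *If $K$ is large, then wherever $\sin x\neq0$ we have $|g_\pm'(x)|\ge3$, and $g'_\pm(x)$ has the sign of $\mp\sin x$.*

*Proof.* Write $g_\pm(x)=\pm K\,G(x)+\frac k2H(\sin x)$, where
$$G(x)=\int\beta(z)\frac{\cos x}{r}\,dz,\qquad H(q)=\beta(q)\int\frac{\beta(z)\,q}{z^2+q^2}\,dz .$$
Integration by parts gives
$$H(q)=-\beta(q)\int\beta'(z)\arctan(z/q)\,dz.$$
On the support of $\beta'$ we have $|\partial_q\arctan(z/q)|\le1/|z|\le4$. So $H'$ is bounded on $\{q\ne0\}$.

Next,
$$G'(x)=-\sin x\int\beta(z)\frac{1+z^2}{r^3}\,dz .$$
This has the sign of $-\sin x$. With $q=|\sin x|\in(0,1]$, it satisfies
$$|G'(x)|\ \ge\ \int_{-1/4}^{1/4}\frac{q\,dz}{(z^2+q^2)^{3/2}}\ =\ \frac1{2q\sqrt{q^2+1/16}}\ \ge\ \frac13 .$$
It suffices to take $K/3\ge3+\frac{|k|}2\sup|H'|$. ∎

Fix such a $K$. For each $\varepsilon\in\{+,-\}^{\mathbb Z/m}$, let $X_\varepsilon$ be the vector field on $V$ that equals $X^{\varepsilon_j}$ on block $j$. It is smooth, vanishes nowhere, and preserves a smooth positive density.

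### The Anosov property

**Lemma 5.** *Every $X_\varepsilon$ is Anosov.*

*Proof.* Let $\eta(t)\in TV/\mathbb RX_\varepsilon$ be a bounded orbit of the linearized flow, lying over an orbit $o$. By (A), it suffices to show that $\eta=0$. This is clear from the multipliers if $o$ is a core.

Otherwise, number the successive visits of $o$ to blocks by an interval $J\subset\mathbb Z$. It has at least two elements. During visit $j$, the number $\xi_j=dx(\eta)$, computed in block coordinates, is constant. The sequence $(\xi_j)$ is bounded, because $dx$ is a smooth form on the compact block.

The gluing (3) exchanges $dx$ and $dy$. So $(dx,dy)(\eta)$ equals $(\xi_j,\xi_{j-1})$ at the entrance of visit $j$, and equals $(\xi_j,\xi_{j+1})$ at its exit. If $j$ is not an endpoint of $J$, the crossing map gives
$$\xi_{j+1}=\xi_{j-1}+g'_\pm(x)\,\xi_j .$$
Lemma 4 then yields $3|\xi_j|\le|\xi_{j-1}|+|\xi_{j+1}|$.

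If $j$ is the largest element of $J$, then $o$ eventually stays in $\{u=0\}\subset S$. There $|du(\eta)|$ is a constant multiple of $e^{t/2}$ by (5), so it must vanish. Along $\{u=0\}$ we have $\cos x\,dx=2v\,du$ by (2), and hence $\xi_j=0$. The same argument with $v$ and backward time gives $\xi_j=0$ if $j$ is the smallest element of $J$.

Thus $3\sup|\xi_j|\le2\sup|\xi_j|$, so all the $\xi_j$ vanish. Then $\eta$ vanishes between two consecutive visits, and hence $\eta=0$. ∎

### A common framed orbit

**Lemma 6.** *For every $\varepsilon$, the circle $\gamma$ is a closed orbit of $X_\varepsilon$ with positive multipliers, and its unstable direction gives the longitude $\lambda$.*

*Proof.* The function $f^\pm$ vanishes where $\cos x=0$, so $\gamma$ is an orbit.

We now use the coordinates of $E$. One circuit of $\gamma$ follows the line $\ell=\{x=y=\frac\pi2\}$ through the slabs $\tau^j\Sigma$ for $j=0,\dots,4m-1$. In slab $j$, the linearized holonomy between horizontal planes is a path of shears. It preserves $dx$ if $j$ is even and $dy$ if $j$ is odd. It runs from the identity to
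$$\begin{pmatrix}1&0\\a_j&1\end{pmatrix}\quad(j\text{ even}),\qquad
\begin{pmatrix}1&a_j\\0&1\end{pmatrix}\quad(j\text{ odd}).$$
Here $a_j=g'_{\varepsilon_j}(x_j)$, and $x_j$ is the $x$-coordinate of the line $\tau^{-j}\ell$.

Since $m$ is odd, $\tau^{2m}$ is the translation by $(\pi,\pi,2m)$. So $x_{j+2m}=x_j+\pi$, while $\varepsilon_{j+2m}=\varepsilon_j$. By Lemma 4, $a_{j+2m}$ and $a_j$ have opposite signs. Setting $\sigma_j=(-1)^j\operatorname{sign}a_j$, we obtain
$$\sum_{j=0}^{4m-1}\sigma_j=0. \tag{6}$$

Follow the argument of a transported horizontal vector continuously, as a real number. For $p\in\mathbb Z$ put
$$I_p=\left[\tfrac{p\pi}2-\tfrac\pi4,\ \tfrac{p\pi}2+\tfrac\pi4\right].$$
Suppose that a vector enters slab $j$ with argument in $I_p$, where $p\equiv j \pmod 2$. Up to a nonzero scalar, it changes as follows, for some $|b|\le1$:
$$(1,b)\mapsto(1,b+a_j)\quad(j\text{ even}),\qquad (b,1)\mapsto(b+a_j,1)\quad(j\text{ odd}).$$
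The coordinate equal to $1$ stays constant throughout the slab, and $|a_j|\ge3$. So the vector leaves with argument in $I_{p+\sigma_j}$. Since $p+\sigma_j\equiv j+1\pmod2$, this step can be iterated.

By (6), one circuit of $\gamma$ induces a continuous map $I_0\to I_0$, which has a fixed point. So the linearized return map has an eigenvector, with positive eigenvalue, whose total rotation around $\gamma$ is zero. The determinant is $1$, so both multipliers are positive.

The eigenvector spans the stable or the unstable direction. These two directions are everywhere transverse along $\gamma$, so they give the same longitude. Zero total rotation means that this longitude is $\lambda$. ∎

By Lemmas 5 and 6 and (B), each $X_\varepsilon$ gives a smooth Anosov vector field on the same manifold $M'$, equal to $X_\varepsilon$ outside $U$. Let $\phi_\varepsilon$ be the lift of its flow to $M$.

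## 5. Telling the flows apart

The following elementary fact is presumably folklore.

**Lemma 7.** *Let $\alpha$ be a closed orbit with negative multipliers of an Anosov flow on a closed 3-manifold. Orient all orbits by the flow. Then no closed orbit is freely homotopic to $\alpha^{-1}$.*

*Proof.* Suppose that a closed orbit $\delta$ is freely homotopic to $\alpha^{-1}$. Lifting the homotopy to the universal cover gives lifts $\tilde\alpha,\tilde\delta$ and a deck transformation $T$. It translates $\tilde\alpha$ forward by one period and $\tilde\delta$ backward by one period.

Let $F$ be the lifted weak stable leaf through $\tilde\alpha$. Then $T$ preserves $F$. Since the unstable multiplier of $\alpha$ is negative, $T$ exchanges the two components of the complement of $F$. So the $T$-invariant orbit $\tilde\delta$ lies in $F$.

By (E1), the line $\tilde\alpha$ is the only orbit in $F$ that projects to a closed orbit. Hence $\tilde\delta=\tilde\alpha$. But $T$ cannot translate this line both forward and backward. ∎

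**Proof of Theorem 2.** By (4), $M$ is a closed orientable hyperbolic manifold of volume less than $32m\,v_1$. It carries the $2^m$ smooth Anosov flows $\phi_\varepsilon$, which are transitive by (E3).

The manifold $M'$ is non-orientable. It is not a torus bundle, since it is covered by $M$. By (E2), no Anosov flow on $M'$ is ℝ-covered. This property depends only on the lift to the universal cover, so no $\phi_\varepsilon$ is ℝ-covered.

For each $j\in\mathbb Z/m$, choose a copy of $S$ in block $j$ and one of its two lifts to $M$. Let $\alpha_j$ be the core of this lift. It is a closed orbit with negative multipliers of every $\phi_\varepsilon$, and changing $\varepsilon_j$ reverses its direction.

Suppose that $h$ is an orbital equivalence from $\phi_\varepsilon$ to $\phi_{\varepsilon'}$ that is homotopic to the identity. We claim that $\varepsilon=\varepsilon'$. Otherwise $\varepsilon_j\ne\varepsilon'_j$ for some $j$. Orient $\alpha_j$ by $\phi_{\varepsilon'}$. Then $\alpha_j^{-1}$ is an oriented orbit of $\phi_\varepsilon$. Its image under $h$ is an oriented closed orbit of $\phi_{\varepsilon'}$ freely homotopic to $\alpha_j^{-1}$. This contradicts Lemma 7 and proves the claim.

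Now consider one orbital equivalence class among the $\phi_\varepsilon$. For each member $\phi_\varepsilon$, choose an equivalence $h_\varepsilon$ from it to a fixed member. If $h_\varepsilon$ and $h_{\varepsilon'}$ are homotopic, the claim applied to $h_{\varepsilon'}^{-1}h_\varepsilon$ gives $\varepsilon=\varepsilon'$. By (D), the class therefore has at most
$$|\operatorname{Isom}M|\le 32m\,v_1/v_0$$
members.

So there are at least $2^m v_0/(32m\,v_1)$ classes. Theorem 2 holds with $C=32v_1\max(1,1/v_0)$, and Theorem 1 follows. ∎
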